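\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage[margin=1.3in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\IREG}{\mathrm{IREG}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title{Minimax Optimality of \\ Simple Regression Adjustment in Randomized Trials}
\author{Claude}
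\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Simple and treatment-interacted regression adjustments are first-order equivalent in 50-50 trials, and second-order expansions can favor either one. We compare them with all other estimators, in finite samples and with no assumptions on the covariates. Consider all distributions with asymptotic variance at most $V$ and with variance of conditional treatment effects at most $H$. With $n$ units and $p$ covariates, the minimax mean-squared error over all designs and estimators is $nV/(n-p)^2+pH/(n-p)$, up to a factor that is bounded and tends to one as $p$ and $n-p$ grow. Simple regression attains this risk under complete randomization, provided that nearly collinear assignments are redrawn. Interacted regression has infinite worst-case risk already with one covariate. We also characterize the minimax risk for each fixed covariate matrix through a nuclear norm. It is attained by a correction of simple regression that solves a semidefinite program, and the correction vanishes when the leverages are not too dispersed.
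\end{abstract}

\section{Introduction}

An analyst who adjusts a randomized trial for covariates by least squares must decide whether to interact them with treatment. Simple regression (REG), the analysis of covariance of \citet{fisher}, omits the interactions, and interacted regression (IREG) includes them. \citet{freedman} showed that REG can lose precision. \citet{lin} showed that IREG is never worse to first order, and it has since become the usual recommendation. Under equal allocation, however, the two estimators have the same asymptotic variance $V^*$. \citet{kw} recently computed the $n^{-2}$ term in the difference of their capped mean-squared errors, for a fixed number of covariates and under twelve moments. They found that it can have either sign. They also found that the expansion can overstate the difference by orders of magnitude when covariates are heavy-tailed, which is when the choice matters most.

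This leaves the decision open. The expansion depends on moments that the analyst does not know, it compares only two estimators, and it does not say how badly either can fail. For example, let
\begin{equation}
\label{eq:example}
X_i=(1+LR_i)\,\xi_i,\qquad Y_i(w)=w+U_i,\qquad R_i\sim\mathrm{Bernoulli}(1/n),\qquad \xi_i,\,U_i\sim\nn(0,1),
\end{equation}
with all draws independent. The linear model is correct, the errors are homoskedastic, the effect is constant, and $V^*=4$. Yet for every $n$, as $L\to\infty$, the error of IREG diverges on an event of probability at least $1/e$. We will see that REG has no such failure mode, and that in the worst case nothing improves on it.

Our first result determines the best finite-sample guarantee for covariate adjustment when nothing is assumed about the covariates. Suppose that $V^*\le V$ and that the conditional average treatment effect has variance at most $H$. Then the minimax mean-squared error, over all designs and estimators, is essentially
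\begin{equation}
\label{eq:rate}
\mathcal R_{n,p}(V,H)=\frac{nV}{(n-p)^2}+\frac{pH}{n-p},
\end{equation}
and REG attains it. The statement holds up to an absolute constant whenever $n-p$ exceeds a fixed number. The constant tends to one when $n-p\to\infty$ and either $p\to\infty$ or $H/V\to0$. In particular, the result covers $p$ proportional to $n$. Under constant effects, REG never costs more than about $2p$ observations, and for $\log n\ll p\ll n$ no procedure can promise less. Under bounded heterogeneity, the variance $V^*$ is uniformly attainable if and only if $p=o(\sqrt n)$.

A worst case over covariate distributions may be pessimistic for a given trial. Our second result therefore fixes an arbitrary covariate matrix and determines the minimax risk over all potential outcomes, again among all estimators. The answer is a ratio of norms that can be computed by convex optimization, and the dual solution gives the optimal estimator. This estimator moves between REG and an adjustment that removes the leverage bias of REG. It equals REG exactly when the dispersion of the leverages lies below an explicit threshold. Both results concern point estimation, and we do not study confidence intervals.

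\subsection{Related Work}

\paragraph{Regression adjustment in finite samples.}
The first-order theory under random sampling is given by \citet{nw}. \citet{zd} suggested that REG may be the more stable estimator in small trials, and \citet{kw} is the closest formal comparison and the starting point of this paper. The bias of regression adjustment is known to be driven by leverage \citep{freedman,ld,cma}. Correcting it allows many covariates: \citet{ld} reach roughly $p=o(n^{2/3})$, and \citet{lyw} and \citet{zwlz} reach $p=o(n)$. Leave-one-out adjustments remove the bias entirely \citep{wg,agjj}. The efficiency guarantees in this literature restrict the leverages or the size of the unadjusted outcomes. We restrict neither, and our lower bounds show that some such restriction is necessary beyond $p\asymp\sqrt n$.

\paragraph{Minimax theory for experiments.}
\citet{wu} and \citet{kallus} justify randomization by minimax arguments, \citet{cl} do the same for survey strategies under approximate regression models, and \citet{hssz} trade covariate balance against worst-case variance. \citet{sdt} obtain sharp minimax risks over designs and estimators for bounded outcomes without covariates. With covariates, \citet{rr} and \citet{mwb} show that the efficient variance cannot be attained uniformly when the outcome regression is too complex to learn. Their obstruction applies with bounded outcomes. Ours has a different source, since the regression is linear and the difficulty comes from strong prognostic signal in rare subpopulations. We are not aware of an earlier proof that REG is minimax under heterogeneous effects.

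\paragraph{Optimal linear estimation.}
Our fixed-covariate result follows the strategy of \citet{donoho}, who matches a linear estimator to a hardest one-dimensional subproblem. \citet{ak} apply this strategy to treatment effects, and \citet{ks} use it to compromise between regressions with and without interactions under bounded heterogeneity. Those analyses condition on the assignment and model the noise. Here the residuals are arbitrary and the assignment is the only source of randomness, which is why a nuclear norm replaces the usual Euclidean one.

\section{Minimax Risk of Regression Adjustment}
\label{sec:minimax}

Let $(X_i,Y_i(0),Y_i(1))$, $i=1,\ldots,n$, be IID from $P$, with $X_i\in\RR^p$, $p\ge1$ and $n$ even. We observe $X_i$, the treatment $W_i\in\{0,1\}$ and $Y_i=Y_i(W_i)$. It is convenient to write
\[
A_i=Y_i(1)+Y_i(0),\qquad B_i=Y_i(1)-Y_i(0),\qquad S_i=2W_i-1,
\]
so that $2Y_i=A_i+S_iB_i$. The target is $\tau=\E[B_i]$. Let $M$ be the orthogonal projection in $\RR^n$ onto the complement of the span of the intercept $\one$ and the covariate columns. Put $m=\tr M$, and let $h_i=1-M_{ii}$ be the leverages. By partialling out,
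\begin{equation}
\label{eq:reg}
\htau_\REG=\frac{2\,S^\top MY}{S^\top MS}.
\end{equation}
The estimator $\htau_\IREG$ fits a separate regression in each arm and takes the difference of the fits at the sample mean of the covariates. Throughout, $|\cdot|$ is the Euclidean norm and $C$ is an absolute constant whose value may change from line to line.

We describe $P$ by two numbers,
\begin{equation}
\label{eq:VH}
V^*(P)=\inf_{\alpha,\beta}\E\big[(A_i-\alpha-X_i^\top\beta)^2\big]+\Var[B_i],
\qquad
H(P)=\Var\big[\E[B_i\mid X_i]\big].
\end{equation}
Suppose that second moments exist, and let $\beta_w$ and $\varepsilon(w)$ be the population slope and residual in arm $w$. The parallelogram law gives
$V^*=\Var[X^\top(\beta_1-\beta_0)]+2\E[\varepsilon(1)^2]+2\E[\varepsilon(0)^2]$.
This is the common asymptotic variance of REG and IREG under equal allocation \citep{nw,kw}. The definition \eqref{eq:VH} needs no moments of $X_i$. For $0\le H\le V$ with $V>0$, let $\mathcal P_p(V,H)$ be the set of all $P$ with $V^*(P)\le V$ and $H(P)\le H$. The minimax risk is
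\[
R^*_{n,p}(V,H)=\inf_{\text{design},\ \htau}\ \ \sup_{P\in\mathcal P_p(V,H)}\E\big[(\htau-\tau)^2\big].
\]
A design is any conditional law of $(W_1,\ldots,W_n)$ given $(X_1,\ldots,X_n)$. This includes unequal allocation, stratification, matching and rerandomization.

Complete randomization occasionally produces an assignment that is almost collinear with the covariates, and the sample then says almost nothing about $\tau$. \citet{kw} deal with such events by capping the loss. We keep the usual loss and redraw the assignment instead. Put $\nu=n/(n-1)$, so that $S^\top MS$ has mean $\nu m$ under balanced complete randomization.

\begin{defi}[Safeguarded complete randomization]
Draw $S$ uniformly from the sign vectors with $\sum_iS_i=0$, and redraw until the event $\cA=\{S^\top MS\ge\nu m/2\}$ occurs.
\end{defi}

All proofs are in Appendix \ref{sec:proofs}. Our bounds involve the function
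\[
s(x)=\sqrt{\frac{n-x}{nx}},
\]
which is decreasing and satisfies $1/n\le s(x)\le x^{-1/2}$ for $1\le x\le n-1$.

\begin{theo}
\label{theo:minimax}
Suppose that $d=n-p-1\ge20$.
\begin{enumerate}
\item[(a)] Under safeguarded complete randomization, every $P$ with $V^*(P)<\infty$ satisfies
\begin{equation}
\label{eq:upper}
\E\big[(\htau_\REG-\tau)^2\big]\le\{1+Cs(d)\}\left\{\frac{nV^*(P)}{d^2}+\Big(1+\frac{3}{\sqrt{p+1}}\Big)\frac{(p+1)H(P)}{d}\right\}.
\end{equation}
\item[(b)] For every $q\in(0,1)$, with $\psi=\PP[\mathrm{Binomial}(n,q)\le p]$,
\begin{equation}
\label{eq:lower}
R^*_{n,p}(V,H)\ge\psi^2\,\frac{V-H}{n(1-q)^2}+\psi\,\frac{qH}{1-q}.
\end{equation}
\item[(c)] The minimax risk and the worst-case risk of REG over $\mathcal P_p(V,H)$ both lie between $\mathcal R_{n,p}(V,H)/6$ and $C\,\mathcal R_{n,p}(V,H)$. Both equal $\{1+o(1)\}\mathcal R_{n,p}(V,H)$ along any sequence on which $n-p\to\infty$ and either $p\to\infty$ or $H/V\to0$.
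\end{enumerate}
\end{theo}

The least favorable distributions have a subpopulation of mass about $p/n$ with its own prognostic covariates. Its sampled members have leverage one, so their treatment effects cannot be separated from their covariate effects under any design. REG discards exactly these units. The distributions have moments of all orders and a nonsingular covariance matrix, and \eqref{eq:lower} holds even if the covariate law is known.

\begin{rema}[Unmodified randomization]
\label{rema:cap}
The probability of a redraw is at most $Cs(d)^4$, which is $O(n^{-4})$ for fixed $p$. Without the safeguard, \eqref{eq:upper} still holds for the capped loss $\min\{(\htau_\REG-\tau)^2,\,V^*(P)\}$.
\end{rema}

There is no analogue of \eqref{eq:upper} for interacted regression, and a change of design does not help.

\begin{prop}
\label{prop:ireg}
Let $p=1$, and consider any design with at least two units in each arm. For every $n\ge4$, $V>0$ and $T>0$,
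\[
\sup_{P\in\mathcal P_1(V,0)}\PP\big[|\htau_\IREG-\tau|>T\big]\ge1/e.
\]
\end{prop}

Theorem \ref{theo:minimax} is also sharp on the second-order scale. In the spirit of \citet{hl}, say that a procedure with worst-case risk $r$ over $\mathcal P_p(V,0)$ has \emph{worst-case deficiency} $n-V/r$. This is the number of observations it loses relative to the benchmark $V/n$.

\begin{coro}
\label{coro:deficiency}
If $d\ge20$, the worst-case deficiency of REG is at most $2p+C\sqrt p$. If $p/\log n\to\infty$ and $p/n\to0$, every design and estimator has worst-case deficiency at least $\{2-o(1)\}p$.
\end{coro}

The deficiency of IREG relative to REG found by \citet{kw} grows without bound with the skewness of the covariates. When $H=0$, Corollary \ref{coro:deficiency} shows that REG itself stays within about $2p$ observations of the benchmark, whatever the skewness.

The term $pH/(n-p)$ in \eqref{eq:rate} comes from large effects in a rare subpopulation. Higher moments of the conditional effects reduce this term, and REG adapts to them.

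\begin{coro}
\label{coro:barrier}
Fix $V,\Lambda>0$ and $2<r\le\infty$, and consider all $P$ with $V^*(P)\le V$ and $\|\E[B_i\mid X_i]-\tau\|_{L^r}\le\Lambda$. Some design and estimator have worst-case risk at most $\{1+o(1)\}V/n$ over this class if and only if
\[
p=o\big(n^{(r-2)/(2r-2)}\big),
\]
where the exponent is $1/2$ for $r=\infty$. In that case, REG under safeguarded complete randomization does so.
\end{coro}

\section{Optimal Adjustment for a Given Covariate Matrix}
\label{sec:fixed}

We now treat the covariates and potential outcomes as fixed, and keep safeguarded complete randomization as the design. The target is $\tau_n=n^{-1}\sum_iB_i$, and we write $\tilde B=B-\tau_n\one$. For $\lambda>0$, let
\[
\mathcal V_\lambda(A,B)=|MA|^2+\lambda|\tilde B|^2.
\]
The first term, divided by $n(n-1)$, is the asymptotic variance of \citet{lin} under equal allocation, and $\mathcal V_1/n$ is the sample analogue of $V^*$. A large $\lambda$ suits an analyst who expects little heterogeneity. Define $r_\lambda(X)$ as the infimum of all $r$ for which some estimator satisfies
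\begin{equation}
\label{eq:guarantee}
n^2\,\E\big[(\htau-\tau_n)^2\big]\le r\,\mathcal V_\lambda(A,B)\qquad\text{for all }A,B\in\RR^n.
\end{equation}
The estimator may be nonlinear and biased. As $\lambda$ varies, $r_\lambda$ traces the best possible trade-off between sensitivity to residual noise and sensitivity to heterogeneity.

Let $\|\cdot\|_*$ be the nuclear norm, let $\bar b$ be the mean of the entries of $b$, and define
\begin{equation}
\label{eq:omega}
\omega_\lambda(X)=\max_{b\in\RR^n\setminus\{0\}}\ \frac{|\sum_ib_i|}{\|M\diag(b)\|_*+\sqrt\lambda\,|b-\bar b\one|}.
\end{equation}
The nuclear norm measures how large the residuals must be to hide the effect pattern $b$, when they are chosen before the assignment is drawn. Lemma \ref{lemm:dual} gives the dual form
\begin{equation}
\label{eq:dual}
\omega_\lambda(X)=\min\Big\{\max\big(\|K\|_\op,\ \lambda^{-1/2}|\diag(K)-\one|\big)\ :\ KM=K,\ \tr K=n\Big\},
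\end{equation}
which is a semidefinite program over $n\times n$ matrices $K$. Each feasible $K$ defines an estimator
\begin{equation}
\label{eq:tauK}
\htau_K=\htau_\REG+\frac{S^\top K\,(2Y-\htau_\REG S)}{\nu n}.
\end{equation}
The diagonal of $K$ contains the weights that this estimator gives to the individual effects, and $\|K\|_\op$ controls its response to the residuals.

\begin{theo}
\label{theo:fixed}
Let $X$ be any covariate matrix with $m\ge20$. For every $\lambda>0$,
\[
r_\lambda(X)\ge\frac{\omega_\lambda(X)^2}{1+Cs(m)}.
\]
If $\lambda\ge1$ and $K$ solves \eqref{eq:dual}, then $\htau_K$ satisfies \eqref{eq:guarantee} with
\[
r=\big(1+C\lambda^{-1/2}+Cm^{-1/2}\big)\,\omega_\lambda(X)^2.
\]
\end{theo}

Thus $\omega_\lambda^2$ is the minimax risk up to an absolute constant for all $\lambda\ge1$. It is the exact minimax risk in the limit $\lambda,m\to\infty$, uniformly over covariate matrices. The position of REG is determined by the leverage dispersion
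\[
D(X)=\sum_{i=1}^n(h_i-\bar h)^2\le p.
\]

\begin{coro}
\label{coro:reg}
We always have $\omega_\lambda\ge n/m$, with equality if and only if $\lambda\ge D(X)$. In that case $K=nM/m$ is the unique solution of \eqref{eq:dual}, and $\htau_K=\htau_\REG$. If $m\ge20$ and $\lambda\ge D(X)+1/2$, then REG attains $r_\lambda(X)$ within a factor $1+Cs(m)$.
\end{coro}

With a single covariate, for instance, REG is minimax within a factor $1+C/n$ for every $\lambda\ge3/2$ and every vector of covariate values.

\begin{rema}[Form of the correction]
At the other extreme from REG, the choice $K=\diag(1/M_{ii})M$ weights all effects equally and uses leave-one-out residuals, as in \citet{agjj}. Its cost is that $\|K\|_\op$ explodes as a leverage approaches one. When the covariates are stratum indicators, the compromise is explicit. Averaging a solution of \eqref{eq:dual} over permutations within strata shows that $K$ may be taken to be a multiple of $M$ on each stratum. Minimizing $|\diag(K)-\one|$ then gives $K_{ii}=\min\{c,\ \omega_\lambda(1-h_i)\}$, with $c$ fixed by $\tr K=n$. So the optimal estimator undoes the leverage weights of REG, but only up to a cap.
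\end{rema}

Finally, we can say exactly which covariate matrices allow the variance of \citet{lin} to be attained uniformly. The sufficiency below is close to known results for debiased estimators \citep{lyw,agjj}. The necessity applies to all estimators.

\begin{coro}
\label{coro:iff}
Consider a sequence of covariate matrices with $m\to\infty$. There exist estimators and numbers $\epsilon_n\to0$ such that
\[
n^2\,\E\big[(\htau-\tau_n)^2\big]\le(1+\epsilon_n)|MA|^2+\epsilon_n|\tilde B|^2\qquad\text{for all }A,B\in\RR^n
\]
if and only if $\max_ih_i\to0$.
\end{coro}

\begin{thebibliography}{99}

\bibitem[Abadie et~al.(2025)]{agjj}
A.~Abadie, M.~Ghadiri, A.~Jadbabaie and M.~JafariNodeh. Unbiased regression-adjusted estimation of average treatment effects in randomized controlled trials. Preprint, 2025.

\bibitem[Armstrong and Koles\'ar(2021)]{ak}
T.~B. Armstrong and M.~Koles\'ar. Finite-sample optimal estimation and inference on average treatment effects under unconfoundedness. \emph{Econometrica}, 89:1141--1177, 2021.

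\bibitem[Chang et~al.(2024)]{cma}
H.~Chang, J.~A. Middleton and P.~M. Aronow. Exact bias correction for linear adjustment of randomized controlled trials. \emph{Econometrica}, 92:1503--1519, 2024.

\bibitem[Cheng and Li(1983)]{cl}
C.-S. Cheng and K.-C. Li. A minimax approach to sample surveys. \emph{Annals of Statistics}, 11:552--563, 1983.

\bibitem[Donoho(1994)]{donoho}
D.~L. Donoho. Statistical estimation and optimal recovery. \emph{Annals of Statistics}, 22:238--270, 1994.

\bibitem[Fisher(1935)]{fisher}
R.~A. Fisher. \emph{The Design of Experiments}. Oliver and Boyd, 1935.

\bibitem[Freedman(2008)]{freedman}
D.~A. Freedman. On regression adjustments to experimental data. \emph{Advances in Applied Mathematics}, 40:180--193, 2008.

\bibitem[Harshaw et~al.(2024)]{hssz}
C.~Harshaw, F.~S\"avje, D.~A. Spielman and P.~Zhang. Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{Journal of the American Statistical Association}, 119:2934--2946, 2024.

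\bibitem[Hodges and Lehmann(1970)]{hl}
J.~L. Hodges and E.~L. Lehmann. Deficiency. \emph{Annals of Mathematical Statistics}, 41:783--801, 1970.

\bibitem[Kaas and Buhrman(1980)]{kb}
R.~Kaas and J.~M. Buhrman. Mean, median and mode in binomial distributions. \emph{Statistica Neerlandica}, 34:13--18, 1980.

\bibitem[Kallus(2018)]{kallus}
N.~Kallus. Optimal a priori balance in the design of controlled experiments. \emph{Journal of the Royal Statistical Society, Series B}, 80:85--112, 2018.

\bibitem[Kelley and Wager(2026)]{kw}
A.~Kelley and S.~Wager. Higher-order asymptotics of regression-adjusted estimators in randomized trials. arXiv:2610.32023, 2026.

\bibitem[Kwon and Sun(2025)]{ks}
S.~Kwon and L.~Sun. Estimating treatment effects under bounded heterogeneity. Preprint, 2025.

\bibitem[Lei and Ding(2021)]{ld}
L.~Lei and P.~Ding. Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika}, 108:815--828, 2021.

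\bibitem[Lin(2013)]{lin}
W.~Lin. Agnostic notes on regression adjustments to experimental data: Reexamining Freedman's critique. \emph{Annals of Applied Statistics}, 7:295--318, 2013.

\bibitem[Lu et~al.(2025)]{lyw}
X.~Lu, F.~Yang and Y.~Wang. Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. \emph{Annals of Statistics}, 53:1535--1558, 2025.

\bibitem[Mou et~al.(2022)]{mwb}
W.~Mou, M.~J. Wainwright and P.~L. Bartlett. Off-policy estimation of linear functionals: Non-asymptotic theory for semi-parametric efficiency. arXiv:2209.13075, 2022.

\bibitem[Negi and Wooldridge(2021)]{nw}
A.~Negi and J.~M. Wooldridge. Revisiting regression adjustment in experiments with heterogeneous treatment effects. \emph{Econometric Reviews}, 40:504--534, 2021.

\bibitem[O'Donnell(2014)]{odonnell}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

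\bibitem[Robins and Ritov(1997)]{rr}
J.~M. Robins and Y.~Ritov. Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Statistics in Medicine}, 16:285--319, 1997.

\bibitem[Sudijono et~al.(2026)]{sdt}
T.~Sudijono, E.~Dobriban and E.~Tchetgen Tchetgen. Sharp minimax theory for randomized experiments. arXiv:2608.13822, 2026.

\bibitem[Wu(1981)]{wu}
C.-F. Wu. On the robustness and efficiency of some randomized designs. \emph{Annals of Statistics}, 9:1168--1177, 1981.

\bibitem[Wu and Gagnon-Bartsch(2018)]{wg}
E.~Wu and J.~A. Gagnon-Bartsch. The LOOP estimator: Adjusting for covariates in randomized experiments. \emph{Evaluation Review}, 42:458--488, 2018.

\bibitem[Zhao and Ding(2023)]{zd}
A.~Zhao and P.~Ding. Covariate adjustment in multiarmed, possibly factorial experiments. \emph{Journal of the Royal Statistical Society, Series B}, 85:1--23, 2023.

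\bibitem[Zhao et~al.(2024)]{zwlz}
S.~Zhao, X.~Wang, L.~Liu and X.~Zhang. Covariate adjustment in randomized experiments motivated by higher-order influence functions. arXiv:2411.08491, 2024.

\end{thebibliography}

\appendix

\section{Proofs}
\label{sec:proofs}

We first bound moments of quadratic polynomials in the assignment and use them to control REG for arbitrary fixed data. Averaging this bound gives Theorem \ref{theo:minimax}(a). We then construct the least favorable distributions, and finally treat a fixed covariate matrix.

We write $\E_0$, $\PP_0$, $\Var_0$ and $\|\cdot\|_r$ for expectation, probability, variance and $L^r$ norm under balanced complete randomization without the safeguard, holding all data fixed. For a matrix $G$, $G^\off$ is $G$ with its diagonal set to zero. Since $M$ is a projection, $\sum_{i\ne j}M_{ij}^2=M_{jj}(1-M_{jj})$ for each $j$. Since $0\le M_{ii}\le1$ and $\sum_iM_{ii}=m$,
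\begin{equation}
\label{eq:lev}
\|M^\off\|_F^2+D(X)=m-\frac{m^2}{n}=m^2s(m)^2.
\end{equation}
Also $D(X)\le\sum_i(h_i-1/n)^2\le p$, because the numbers $h_i-1/n$ lie in $[0,1]$ and sum to at most $p$.

\subsection{Simple regression with fixed data}

\begin{lemm}[Quadratic polynomials]
\label{lemm:moments}
Let $n\ge4$, $c_n=n(n-2)/\{(n-1)(n-3)\}$ and $f=S^\top u+S^\top GS$. Then
\[
\E_0f=\nu\Big(\tr G-\frac{\one^\top G\one}{n}\Big),\qquad
\Var_0f\le\nu|u|^2+2c_n\|G^\off\|_F^2,
\]
and $\|f-\E_0f\|_4\le C(|u|+\|G^\off\|_F)$.
\end{lemm}

\begin{proof}
We have $\E_0[SS^\top]=\nu(I-\one\one^\top/n)$. This gives the mean and the variance bound for the linear part. The two parts are uncorrelated because $S$ and $-S$ have the same law.

\emph{Variance of the quadratic part.} Symmetrizing $G$ does not change $f$ and does not increase $\|G^\off\|_F$, so assume that $G$ is symmetric. Decompose $G^\off$ orthogonally as the sum of a matrix with off-diagonal entries $a_i+a_j$ and a symmetric matrix $F$ with zero diagonal and zero row sums. The first matrix contributes the constant $-2\sum_ia_i$ to $S^\top GS$. Hence $S^\top GS-\E_0[S^\top GS]=S^\top FS$, with $\|F\|_F\le\|G^\off\|_F$.

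Group the products $F_{ij}F_{kl}$ according to whether $\{i,j\}$ and $\{k,l\}$ share two, one or no indices. Because the row sums vanish, the three groups sum to $2\|F\|_F^2$, $-4\|F\|_F^2$ and $2\|F\|_F^2$. The corresponding values of $\E_0[S_iS_jS_kS_l]$ are $1$, $-1/(n-1)$ and $3/\{(n-1)(n-3)\}$. It follows that $\E_0[(S^\top FS)^2]=2c_n\|F\|_F^2$.

\emph{Fourth moment.} Generate $S=\Pi\zeta$ from a uniform perfect matching of the units. Here $\Pi$ has a column $e_i-e_j$ for each matched pair, and $\zeta$ is a vector of independent random signs. Given the matching, $f-\E_0f$ is the sum of $T=\tr(\Pi^\top F\Pi)$ and a centered polynomial of degree at most two in $\zeta$. As $\|\Pi\|_\op^2=2$, this polynomial has variance at most $2|u|^2+8\|F\|_F^2$. By Bonami's inequality \citep[Chapter 9]{odonnell}, the $L^4$ norm of a polynomial of degree at most two in independent signs is at most three times its $L^2$ norm.

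It remains to bound $T$, which is $-2$ times the sum of $F_{ij}$ over matched pairs. Cauchy--Schwarz gives $T^2\le n\|F\|_F^2$. The grouping above gives
\[
\E_0T^2=\frac{2\|F\|_F^2}{n-1}+\frac{2\|F\|_F^2}{(n-1)(n-3)}\le\frac{4\|F\|_F^2}{n-1}.
\]
Therefore $\E_0T^4\le6\|F\|_F^4$.
\end{proof}

\begin{lemm}[Risk of simple regression]
\label{lemm:reg}
Suppose that $m\ge20$. For $t\in\RR$, put
\[
Q_t=|MA|^2+\Big\{\sum_iM_{ii}(B_i-t)\Big\}^2+2\sum_iM_{ii}(1-M_{ii})(B_i-t)^2.
\]
Then $\PP_0[\cA^c]\le\min\{1/2,\,Cs(m)^4\}$, and
\[
\E_0\big[(\htau_\REG-t)^2\mid\cA\big]\le\{1+Cs(m)\}\frac{Q_t}{m^2},
\qquad
\|(\htau_\REG-t)1_\cA\|_4^2\le\frac{CQ_t}{m^2}.
\]
Moreover, $Q_{\tau_n}\le|MA|^2+\{D(X)+1/2\}|\tilde B|^2$.
\end{lemm}

\begin{proof}
Let $U=S^\top MS/(\nu m)$. By Lemma \ref{lemm:moments}, \eqref{eq:lev} and $M\one=0$,
\[
\E_0U=1,\qquad \Var_0U\le2c_n\nu^{-2}s(m)^2\le2.1/m,\qquad \|U-1\|_4\le Cs(m).
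\]
Since $\cA=\{U\ge1/2\}$, Markov's inequality gives both bounds on $\PP_0[\cA^c]$.

By \eqref{eq:reg}, $\htau_\REG-t=N/(\nu mU)$, where
\[
N=S^\top MA+S^\top M\diag(B-t\one)S.
\]
Lemma \ref{lemm:moments} gives $\E_0N^2\le(1+C/n)Q_t$ and $\|N\|_4^2\le CQ_t$. The $L^4$ bound follows because $U\ge1/2$ on $\cA$. On this event we also have $U^{-2}\le1+6|U-1|$, so
\[
\E_0[N^2U^{-2}1_\cA]\le\E_0N^2+6\|N\|_4^2\,\|U-1\|_2\le\{1+Cs(m)\}Q_t.
\]
Dividing by $\nu^2m^2\,\PP_0[\cA]$ proves the conditional bound. For the last claim, note that $\sum_iM_{ii}\tilde B_i=\sum_i(\bar h-h_i)\tilde B_i$ and $M_{ii}(1-M_{ii})\le1/4$.
\end{proof}

\subsection{The minimax risk over all distributions}

\begin{proof}[Proof of Theorem \ref{theo:minimax}]
\emph{Step 1: average the bound for fixed data.}
We apply Lemma \ref{lemm:reg} with $t=\tau$. The rank $m$ is random, but $m\ge d$ and so $s(m)\le s(d)$. Let $\delta_i=\E[B_i\mid X_i]-\tau$ and $v_i=\Var[B_i\mid X_i]$. Given the covariates, the $B_i$ are independent, and hence
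\begin{equation}
\label{eq:condQ}
\begin{split}
\E[Q_\tau\mid X]={}&\E\big[|MA|^2\mid X\big]+\sum_i(2M_{ii}-M_{ii}^2)v_i\\
&+\Big(\sum_iM_{ii}\delta_i\Big)^2+2\sum_iM_{ii}(1-M_{ii})\delta_i^2.
\end{split}
\end{equation}
Write $V^*=V^*(P)$ and, in this step only, $H=H(P)$. For all $\alpha$ and $\beta$ we have $|MA|^2\le\sum_i(A_i-\alpha-X_i^\top\beta)^2$. Also $2M_{ii}-M_{ii}^2\le1$. So the first two terms of \eqref{eq:condQ} have total expectation at most $n(V^*-H)$. The last term has expectation at most $nH/2$. For the third term, \eqref{eq:lev} gives
\[
\frac1m\Big|\sum_iM_{ii}\delta_i\Big|=\Big|\frac1m\sum_i(\bar h-h_i)\delta_i+\bar\delta\,\Big|\le s(d)|\delta|+|\bar\delta|,
\]
and the right side has $L^2$ norm at most $s(d)\sqrt{nH}+\sqrt{H/n}$. Using $1/n\le s(d)$, we obtain
\[
\E\Big[\frac{Q_\tau}{m^2}\Big]\le\frac{nV^*}{d^2}+H\{ns(d)^2+3s(d)\}.
\]
Now $ns(d)^2=(p+1)/d$ and $ns(d)\ge\sqrt{p+1}$, which proves (a). Without the safeguard, the event $\cA^c$ adds at most $Cs(d)^4V^*\le CV^*/d^2$ to the capped risk. This is at most $Cs(d)\,nV^*/d^2$, which proves Remark \ref{rema:cap}.

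\emph{Step 2: construct the least favorable family.}
Draw $R_i\sim\mathrm{Bernoulli}(q)$, $\xi_i\sim\nn(0,I_p)$ and $U_i\sim\nn(0,1)$ independently, and set
\begin{equation}
\label{eq:family}
X_i=R_i\xi_i,\qquad Y_i(w)=X_i^\top\beta+(w-\tfrac12)(\theta+\Delta R_i)+(1-R_i)\sigma U_i.
\end{equation}
Then $R_i$ is almost surely a function of $X_i$, and
\[
\tau=\theta+q\Delta,\qquad H(P)=q(1-q)\Delta^2,\qquad V^*(P)=4(1-q)\sigma^2+H(P).
\]
Take $\Delta^2=H/\{q(1-q)\}$ and $4\sigma^2=(V-H)/(1-q)$. The family then lies in $\mathcal P_p(V,H)$ for all $\theta$, all $\beta$ and both signs of $\Delta$. Give these parameters independent priors: $\theta\sim\nn(0,L_1)$, $\beta\sim\nn(0,L_2I_p)$, and a uniform sign for $\Delta$.

\emph{Step 3: bound the Bayes risk.}
Under any design, $(X,W)$ is independent of the parameters, so we condition on it. Let $J=\sum_iR_i$, and suppose that $J\le p$. The matrix $X_R$ of the $J$ rows with $R_i=1$ then has full row rank almost surely. Let $S_R$ contain the corresponding signs.

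Given $(\theta,\Delta)$, the outcomes with $R_i=0$ and those with $R_i=1$ are independent. The first group is equivalent to observing $\theta$ in Gaussian noise of variance $4\sigma^2/(n-J)$. The second group is Gaussian with mean $(\theta+\Delta)S_R/2$ and covariance $L_2X_RX_R^\top$. It is therefore equivalent to observing
\[
Z=\sqrt{\iota}\,(\theta+\Delta)+Z_0,\qquad Z_0\sim\nn(0,1),\qquad \iota=\frac{S_R^\top(X_RX_R^\top)^{-1}S_R}{4L_2},
\]
where $\iota=0$ if $J=0$. Let $L_2\to\infty$ with $Z_0$ held fixed. The likelihood of $Z$ is bounded and tends to a positive constant that does not depend on $(\theta,\Delta)$. By dominated convergence, the posterior variance of $\tau$ tends to its value without $Z$, namely
\[
\Big(\frac1{L_1}+\frac{n-J}{4\sigma^2}\Big)^{-1}+q^2\Delta^2,
\]
where the first term is zero if $\sigma=0$. Apply Fatou's lemma and then let $L_1\to\infty$. This shows that the worst-case risk of any procedure is at least
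\[
\E\Big[1\{J\le p\}\Big(\frac{4\sigma^2}{n-J}+q^2\Delta^2\Big)\Big].
\]
By Cauchy--Schwarz, $\E[1\{J\le p\}/(n-J)]\ge\psi^2/\{n(1-q)\}$. This proves (b).

\emph{Step 4: compare the bounds.}
Part (a) bounds the risk of REG by $C\mathcal R_{n,p}$. For the lower bound, we use
\begin{equation}
\label{eq:absorb}
\frac{nH}{(n-p)^2}\le\frac{2}{\min\{p,\,n-p\}}\cdot\frac{pH}{n-p}.
\end{equation}
Take $q=p/n$. A binomial variable with an integer mean has that mean as a median \citep{kb}, so $\psi\ge1/2$. Then \eqref{eq:lower} and \eqref{eq:absorb} give $R^*_{n,p}\ge\mathcal R_{n,p}/6$.

Next suppose that $\ell=\min\{p,n-p\}\to\infty$, and take $nq=p-\ell^{2/3}$. The binomial variance is at most $2\ell$, so $\psi\to1$. Also $nq\sim p$ and $n(1-q)\sim n-p$. By \eqref{eq:absorb}, the right sides of \eqref{eq:upper} and \eqref{eq:lower} are both asymptotic to $\mathcal R_{n,p}$ when $V^*(P)=V$ and $H(P)=H$. Finally, if $p$ is bounded and $H/V\to0$, take $q=n^{-2}$. Both bounds and $\mathcal R_{n,p}$ are then asymptotic to $V/n$. Passing to subsequences completes the proof of (c).
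\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ireg}]
Use \eqref{eq:example}, with $U_i$ rescaled to have variance $V/4$. Given $(X,W)$, the error of IREG is centered Gaussian. For each arm $w$, its variance is at least
\[
\frac V4\cdot\frac{(\bar X-\bar X_w)^2}{\sum_{i:W_i=w}(X_i-\bar X_w)^2},
\]
where $\bar X_w$ is the covariate mean in that arm. With probability $(1-1/n)^{n-1}>1/e$, exactly one unit has $R_i=1$. On this event, take $w$ to be the arm that does not contain that unit. As $L\to\infty$, $|\bar X|$ diverges while the covariates in arm $w$ do not change. The variance therefore diverges for each of the finitely many assignments.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:deficiency}]
By \eqref{eq:upper}, the worst-case deficiency of REG is at most
\[
n-\{1-Cs(d)\}\frac{d^2}{n}\le2(p+1)+C\sqrt{p+1}.
\]
For the lower bound, take $nq=p-\sqrt{2p\log n}$. Bernstein's inequality gives $\psi\ge1-1/n$. By \eqref{eq:lower}, every procedure then has worst-case deficiency at least
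\[
n-\frac{n(1-q)^2}{(1-1/n)^2}=2nq-nq^2-O(1)=\{2-o(1)\}p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:barrier}]
Let $\gamma=(r-2)/(2r-2)$ and $k=p+1$. The leverages lie in $[0,1]$ and sum to at most $k$. H\"older's and Jensen's inequalities therefore give
\[
\E\Big[\Big(\sum_ih_i\delta_i\Big)^2\Big]\le k^{2-2/r}n^{2/r}\Lambda^2,
\qquad
\E\Big[\sum_ih_i\delta_i^2\Big]\le k^{1-2/r}n^{2/r}\Lambda^2.
\]
Both are $o(n)$ if $p=o(n^\gamma)$. Since $\sum_iM_{ii}\delta_i=\sum_i\delta_i-\sum_ih_i\delta_i$, \eqref{eq:condQ} gives $\E[Q_\tau]\le nV+o(n)$ uniformly over the class. Lemma \ref{lemm:reg} then proves sufficiency.

Conversely, suppose that $p\ge2cn^\gamma$ along a subsequence, for some $c>0$. Use \eqref{eq:family} with $nq=cn^\gamma$, $|\Delta|=\Lambda(2q)^{-1/r}$ and $\sigma$ chosen so that $V^*(P)=V$. This family lies in the class for large $n$, because $\E|R_i-q|^r\le2q$ for finite $r$ and $|R_i-q|\le1$. Moreover $H(P)\to0$ and $\psi\to1$, while $nq^2\Delta^2$ is a positive constant $c'$. Step 3 above bounds the worst-case risk below by $\{V+c'-o(1)\}/n$.
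\end{proof}

\subsection{The minimax risk for a fixed covariate matrix}

\begin{lemm}[Duality]
\label{lemm:dual}
If $m\ge1$, the quantities in \eqref{eq:omega} and \eqref{eq:dual} are equal.
\end{lemm}

\begin{proof}
The denominator in \eqref{eq:omega} is a norm in $b$. Let $\omega$ be the maximum. For any feasible $K$, the vector $g=\diag(K)-\one$ is orthogonal to $\one$, so
\[
\sum_ib_i=\tr\{KM\diag(b)\}-g^\top(b-\bar b\one).
\]
Hence $\omega\le\max(\|K\|_\op,\lambda^{-1/2}|g|)$.

For the converse, give pairs $(G,y)$ of a matrix and a vector the norm $\|G\|_*+|y|$. On the subspace of pairs $(M\diag(b),\sqrt\lambda(b-\bar b\one))$, the functional $\sum_ib_i$ has norm $\omega$. Extend it by Hahn--Banach. This yields $K_0$ and $g_0$ with $\|K_0\|_\op\le\omega$, $|g_0|\le\omega$ and
\[
\sum_ib_i=\tr\{K_0M\diag(b)\}+\sqrt\lambda\,g_0^\top(b-\bar b\one)\qquad\text{for all }b.
\]
The matrix $K=K_0M$ satisfies $\diag(K)=\one-\sqrt\lambda(g_0-\bar g_0\one)$. It is feasible and has value at most $\omega$.
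\end{proof}

\begin{lemm}[Risk of the corrected estimator]
\label{lemm:K}
Suppose that $m\ge20$, $KM=K$ and $\tr K=n$. Let $g=\diag(K)-\one$, and let $\kappa$ be the largest column norm of $K^\off$. Then
\[
n\,\E\big[(\htau_K-\tau_n)^2\big]^{1/2}\le\{1+Cs(m)\}(E_1+E_2),
\]
where
\begin{align*}
E_1^2&=\|K\|_\op^2|MA|^2+\big\{(|g|+\|K\|_\op/\sqrt n)^2+3\kappa^2\big\}|\tilde B|^2,\\
E_2^2&=Cm^{-2}\|K^\off\|_F^2\,\big[\,|MA|^2+\{D(X)+1/2\}|\tilde B|^2\big].
\end{align*}
\end{lemm}

\begin{proof}
Put $N_K=S^\top KMA+S^\top K\diag(\tilde B)S$ and $U_K=S^\top KS/(\nu n)$. Substituting $2Y_i=A_i+S_iB_i$ into \eqref{eq:tauK} gives
\[
\htau_K-\tau_n=\frac{N_K}{\nu n}-(U_K-1)(\htau_\REG-\tau_n).
\]
By Lemma \ref{lemm:moments}, $N_K/\nu$ has mean $g^\top\tilde B-\one^\top K\tilde B/n$ and variance at most $\|K\|_\op^2|MA|^2+3\kappa^2|\tilde B|^2$. So $\|N_K/\nu\|_2\le E_1$. Since $K\one=0$, the same lemma gives $\E_0U_K=1$ and $\|U_K-1\|_4\le C\|K^\off\|_F/n$. By H\"older's inequality and Lemma \ref{lemm:reg},
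\[
n\,\|(U_K-1)(\htau_\REG-\tau_n)1_\cA\|_2\le E_2.
\]
Conditioning on $\cA$ multiplies the sum of these bounds by at most $\PP_0[\cA]^{-1/2}\le1+Cs(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:fixed}]
\emph{Step 1: the upper bound.}
Let $K$ solve \eqref{eq:dual}, and write $\omega=\omega_\lambda$. Then $\kappa\le\|K\|_\op\le\omega$ and $|g|\le\sqrt\lambda\,\omega$. Since $K$ has rank at most $m$, $\|K^\off\|_F\le\sqrt m\,\omega$. Also $D(X)\le m$ by \eqref{eq:lev}. For $\lambda\ge1$, it follows that
\[
E_1\le(1+2\lambda^{-1/2})\,\omega\,\mathcal V_\lambda^{1/2},
\qquad
E_2\le C\,(m^{-1}+\lambda^{-1})^{1/2}\,\omega\,\mathcal V_\lambda^{1/2}.
\]
Lemma \ref{lemm:K} now gives the claim.

\emph{Step 2: choose a prior on the potential outcomes.}
Suppose that an estimator satisfies \eqref{eq:guarantee}. Under the safeguarded design,
\[
\E[SS^\top]\preceq\eta I,\qquad \eta=\nu/\PP_0[\cA],\qquad 1\le\eta\le1+Cs(m).
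\]
Fix $b\ne0$ and $t,L>0$. Put $G=M\diag(b)$ and $\Sigma=(GG^\top)^{1/2}$, so that $\tr\Sigma=\|G\|_*$. Draw independently
\[
\theta\sim\nn(0,1),\qquad MA\sim\nn(0,t\Sigma),\qquad (I-M)A\sim\nn(0,L(I-M)),
\]
and set $B=\theta b$. Then $\tau_n=\theta\bar b$, and the prior mean of $\mathcal V_\lambda$ is $t\|G\|_*+\lambda|b-\bar b\one|^2$.

\emph{Step 3: bound the Bayes risk.}
Given $S$, the data $2Y=A+\theta\diag(b)S$ form a Gaussian linear model for $\theta$. The vector $GS$ lies in the range of $\Sigma$, so the Fisher information is
\[
\mathcal I(S)=\frac{S^\top G^\top\Sigma^+GS}{t}+\frac{|(I-M)\diag(b)S|^2}{L},
\]
where $\Sigma^+$ is the pseudoinverse. Because $\tr(G^\top\Sigma^+G)=\tr\Sigma$,
\[
\E[\mathcal I(S)]\le\frac{\eta\|G\|_*}{t}+\frac{|b|^2}{L}.
\]
The posterior variance of $\tau_n$ is $\bar b^2/\{1+\mathcal I(S)\}$. Average \eqref{eq:guarantee} over the prior, apply Jensen's inequality over $S$, and let $L\to\infty$. This gives
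\[
\Big(\sum_ib_i\Big)^2\le r\,\big(t\|G\|_*+\lambda|b-\bar b\one|^2\big)\Big(1+\frac{\eta\|G\|_*}{t}\Big).
\]
The infimum of the right side over $t>0$ is
\[
r\,\big(\sqrt\eta\,\|G\|_*+\sqrt\lambda\,|b-\bar b\one|\big)^2.
\]
Maximizing over $b$ yields $r\ge\omega_\lambda^2/\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:reg}]
Taking $b=\one$ in \eqref{eq:omega} gives $\omega_\lambda\ge n/m$. Suppose that $K$ is feasible and $\|K\|_\op\le n/m$, and let $u_1,\ldots,u_m$ be an orthonormal basis of the range of $M$. Then $\sum_ju_j^\top Ku_j=\tr K=n$, which forces $Ku_j=(n/m)u_j$ for every $j$. Thus $K=nM/m$. For this matrix, $|\diag(K)-\one|^2=(n/m)^2D(X)$, so it has value $n/m$ in \eqref{eq:dual} exactly when $\lambda\ge D(X)$. The correction in \eqref{eq:tauK} then vanishes by \eqref{eq:reg}.

If $\lambda\ge D(X)+1/2$, Lemma \ref{lemm:reg} shows that REG satisfies \eqref{eq:guarantee} with $r=\{1+Cs(m)\}(n/m)^2$. This matches the lower bound of Theorem \ref{theo:fixed}.
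\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:iff}]
Suppose that the stated guarantee holds, where we may take $\epsilon_n>0$. It is \eqref{eq:guarantee} with $r=1+\epsilon_n$ and $\lambda=\epsilon_n/(1+\epsilon_n)$. Taking $b$ to be the $i$-th coordinate vector gives $\omega_\lambda\ge1/(\sqrt{M_{ii}}+\sqrt\lambda)$. Theorem \ref{theo:fixed} then forces $\min_iM_{ii}\to1$.

Conversely, suppose that $h=\max_ih_i\to0$, and take $K=\diag(1/M_{ii})M$. Then $g=0$, $m\ge n(1-h)$, $D(X)\le nh^2$, and
\[
\|K\|_\op\le\frac1{1-h},\qquad \kappa^2\le\frac{h}{(1-h)^2},\qquad \|K^\off\|_F^2\le\frac{nh}{(1-h)^2}.
\]
Hence $E_1^2\le\{1+o(1)\}|MA|^2+o(1)|\tilde B|^2$ and $E_2^2\le C(h/n+h^3)\mathcal V_1$, uniformly in $A$ and $B$. Lemma \ref{lemm:K} completes the proof.
\end{proof}

\end{document}
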